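# Subleading EW contributions to $t\bar tt\bar t$ hadroproduction beyond NLO: the threshold-enhanced complete-NNLO terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the NNLO terms of the four-top invariant-mass distribution that are enhanced by $1/\beta^2$ or $1/\beta$ near threshold, where $\beta^2=m(t\bar tt\bar t)/m_t-4$ and $m_H$ is counted as $m_t\beta$. The result covers all seven orders $\alpha_s^i\alpha^j$ with $i+j=6$. It expresses them through the complete-NLO prediction and through explicit functions describing double gluon and Higgs exchange, including three-body effects. In each colour channel the NLO QCD and EW factors multiply, up to a remainder that we determine. For gluon fusion at 45 GeV above threshold, the leading terms of the four orders that contain $\alpha$ lie between about 20% and 75% of the QCD LO. We also bound the four-body Higgs enhancement from both sides to all orders.

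## 1 Introduction

Predictions for hadron colliders are expansions in $\alpha_s$ and $\alpha$, and the terms with fewest powers of $\alpha$ are normally the largest. Frederix, Pagani and Zaro [1] showed that this ordering fails for $t\bar tW^\pm$ and $t\bar tt\bar t$ production. In their complete-NLO calculation of the latter process, large electroweak (EW) terms cancel over most of phase space. The cancellation is lost near threshold, where even the $\mathcal O(\alpha_s^2\alpha^3)$ term reaches tens of percent. They attributed this in part to Sommerfeld enhancement.

Later progress beyond NLO has been in QCD. Soft gluons have been resummed at NLL′ [2, 3] and recently at NNLL [4, 5]. The most accurate prediction [5] still stops at NLO in the EW coupling and does not iterate Coulomb exchange. It assigns no uncertainty to higher EW orders, partly because ref. [1] argued that multiplying NLO factors generates uncontrolled terms. We know of no calculation of mixed or purely EW NNLO corrections to this process.

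Much more is known for one top pair. The Higgs potential was studied in ref. [6], and the mixed QCD–Yukawa corrections in refs. [7, 8]. Singular NNLO terms were obtained from one-loop input in ref. [9], and the invariant-mass distribution was factorised at next-to-leading power in ref. [10]. We borrow the strategy of these works. With four particles, however, two exchanges can share one quark, so a product of pairwise Sommerfeld factors is not exact.

In this article we solve the four-body problem at second order and obtain all power-enhanced NNLO terms, eq. (2.9). The factorisation rests on the expansion by regions, as is standard at threshold. The integrals and inequalities that follow from it are exact. All numbers are evaluations of the displayed formulas. We do not calculate the NNLO total cross section, and we do not consider $t\bar tW^\pm$ production.

Section 2 derives the NNLO formula. Section 3 evaluates its ingredients, tests it against a known two-loop result and applies it to gluon fusion. We conclude in section 4.

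## 2 Calculation framework for $t\bar tt\bar t$ production near threshold

Let $\Sigma=d\sigma/dm(t\bar tt\bar t)$, inclusive over light radiation. Extending the notation of ref. [1], we call ${\rm N}^k{\rm LO}_i$ the term of order $\alpha_s^{5+k-i}\alpha^{i-1}$. As in that work, the tops are stable, so cuts through $t\to Wb$ are discarded. We use the pole mass $m\equiv m_t$ and the $G_\mu$ scheme, and define

$$
E=m(t\bar tt\bar t)-4m=m\beta^2,\quad y^2=\sqrt2G_\mu m^2,\quad \alpha_H=\frac{y^2}{4\pi},\quad w=\frac{m_H}{2m\beta},\quad \lambda=\frac{\alpha_Hm}{m_H}.
$$

We expand in $\beta$ at fixed $y$, with $m_H,m_W,m_Z=\mathcal O(m\beta)$. The squared EW gauge couplings and the Higgs quartic coupling are then $\mathcal O(y^2\beta^2)$. Powers of $\beta$ are counted relative to the Born term that is being corrected.

### 2.1 Factorisation

Four momentum regions involve the top quarks [11].

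*Hard region.* Loops and real emissions with momenta of order $m$ reduce to local operators that create the four quarks. With the parton densities they give an $E$-independent coefficient. Operators with one derivative are $\mathcal O(\beta)$. They are odd under reflection of all relative coordinates, so they do not interfere with the leading operators. Hard loops also correct the couplings at zero momentum transfer. EW loops leave the colour charge unchanged, and the Higgs coupling is treated below.

*Potential region.* A loop with a static gluon or Higgs exchange costs $\alpha_s/\beta$ or $\alpha_H/\beta$. Photon, $Z$ and Goldstone exchange, annihilation, and spin-dependent and relativistic corrections each cost an extra $\beta^2$. At two loops they first enter at $\mathcal O(\beta^0)$.

*Soft region.* Here the tops are static sources. Soft gluons give the one-loop Coulomb potential [12], while three-body potentials need a further loop [13]. The soft Higgs field is free at this accuracy and couples linearly to colour-blind sources, so its effect exponentiates. It gives the tree-level Yukawa potential, a mass shift contained in the pole mass, and an $E$-independent factor at the production vertex.

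*Ultrasoft region.* These gluons couple to the total colour charge, which commutes with the potentials [14]. For an observable inclusive over radiation their integrals are scaleless [10]. Dipole couplings cost a further power of $\beta$.

Only potential loops produce $1/\beta$. A power-enhanced two-loop term therefore has either two potential loops, or one potential loop and one of the $\mathcal O(\beta^0)$ corrections just listed.

The Higgs coupling follows from the low-energy theorem [15]. In $4-2\epsilon$ dimensions the hard part of the pole mass is

$$
m=m_0\Big[1+\Big(\frac k\epsilon+{\rm const}\Big)m_0^{-2\epsilon}\Big],\qquad 4\pi k=3C_F\alpha_s+\Big(-\frac32+\frac12-\frac12\Big)\alpha_H .
$$

The three EW terms come from $H$, $G^0$ and $G^\pm$. A constant Higgs field couples through $m_0\,\partial m/\partial m_0=m(1-2k)$. Renormalising the field and its vacuum expectation value gives the known factor $1+7\alpha_H/(8\pi)$ [15]. Squaring the product, we obtain

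$$
\delta_H=-\frac{4\alpha_s}{\pi}+\frac{13\alpha_H}{4\pi}\tag{2.1}
$$

as the relative correction to the Yukawa potential.

Label the six pairs by $P=(ij)$ and set $\Omega_P=-\mathbf T_i\cdot\mathbf T_j$. The Hamiltonian is

$$
\mathcal H=\sum_i\frac{\mathbf p_i^2}{2m}-\sum_P\frac{\alpha_s\Omega_P}{r_P}\Big[1+\frac{\alpha_s}{4\pi}\big(a_1+2b_0\ln(\mu_rr_Pe^{\gamma_E})\big)\Big]-\sum_P\alpha_H(1+\delta_H)\frac{e^{-m_Hr_P}}{r_P},\tag{2.2}
$$

with $a_1=43/9$ and $b_0=23/3$.

Consider $\langle0|\delta(E-\mathcal H)|0\rangle$, where $|0\rangle$ has all separations zero. This matrix is spin independent and colour invariant, and it commutes with the colour exchange of identical quarks. By Schur's lemma it is a number in each channel $\kappa$ of fixed $tt$ colour, $\bar t\bar t$ colour and total colour $R$. Combining charge conjugates leaves the seven channels of table 1. Let $S_\kappa$ be the ratio of this number to its free value. Then

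$$
\Sigma=\sum_\kappa\Sigma^\kappa,\qquad \Sigma^\kappa=E^{7/2}Z_\kappa S_\kappa(E),\tag{2.3}
$$

with $Z_\kappa$ independent of $E$. Up to logarithms, the omitted terms are $\mathcal O(\beta^2)$ at LO, $\mathcal O(\beta)$ at NLO and $\mathcal O(\beta^0)$ at NNLO.

### 2.2 Multiple exchanges

Set $m=1$. The Laplace transform of the spectral density is $\mathcal K(t)=\langle0|e^{-t\mathcal H}|0\rangle$, and its free value is $\mathcal K_0\propto t^{-9/2}$. By the Feynman–Kac formula, $\mathcal K/\mathcal K_0$ is an average over closed Gaussian paths with

$$
\mathbb E\big[r^a_P(st)\,r^b_{P'}(s't)\big]=2t\,c_{PP'}\,s(1-s')\,\delta^{ab},\qquad s\le s'.
$$

Here $|c_{PP'}|=1,\frac12,0$ when the pairs are equal, share one quark, or are disjoint. Write each potential as

$$
\frac{e^{-Mr}}r=4\pi\int_0^\infty\frac{d\tau}{(4\pi\tau)^{3/2}}\,e^{-M^2\tau-r^2/4\tau}.
$$

The average is now Gaussian. After rescaling $\tau\to t\tau$, an ordered sequence of $n$ exchanges contributes its couplings times

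$$
\Big(\frac t{4\pi}\Big)^{n/2}\int_{0<s_1<\dots<s_n<1}\!\!d^ns\int_0^\infty\! d^n\tau\,\frac{e^{-t\sum_jM_j^2\tau_j}}{(\det N)^{3/2}},\tag{2.4}
$$

where $N$ is symmetric and $N_{jl}=c_{P_jP_l}s_j(1-s_l)+\tau_j\delta_{jl}$ for $j\le l$.

We invert the transform using $t^{-\nu}e^{-t\Delta}\leftrightarrow(E-\Delta)_+^{\nu-1}/\Gamma(\nu)$. One and two exchanges then give $f/\beta$ and $F_c/\beta^2$. With $a=s(1-s)$ and $a'=s'(1-s')$,

$$
f(w)=\frac{35}{64}\int_0^1ds\int_0^\infty d\tau\,\frac{(1-4w^2\tau)_+^3}{(a+\tau)^{3/2}},\tag{2.5}
$$

$$
F_c(w,w')=\frac7{8\pi}\int_{s<s'}\!ds\,ds'\int_0^\infty\! d\tau\,d\tau'\,\frac{(1-4w^2\tau-4w'^2\tau')_+^{5/2}}{\big[(a+\tau)(a'+\tau')-c^2s^2(1-s')^2\big]^{3/2}}.\tag{2.6}
$$

A gluon has $w=0$. Time reversal shows that $F_c$ is symmetric in its arguments.

Three colour sums are needed:

$$
A=\sum_P\Omega_P,\qquad B=\sum_P\Omega_P^2,\qquad D=\sum_P\Omega_P\Omega_{\bar P},
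$$

where $\bar P$ is the pair disjoint from $P$. Like pairs have $\Omega\in\{\frac23,-\frac13\}$. Unlike pairs have $\Omega=\frac12\mathcal E-\frac16$, where $\mathcal E$ contracts the two colour indices and $\mathcal E^2=3\mathcal E$. With $\Omega_\ell=\Omega_{tt}+\Omega_{\bar t\bar t}$, this gives

$$
A=\frac83-\frac{C_R}2,\qquad B=\frac43+\frac{7A-5\Omega_\ell}6,\qquad D=2\Omega_{tt}\Omega_{\bar t\bar t}-\frac{A-\Omega_\ell}3-\frac19+d\,\delta_{R,1}.
$$

Here $C_R$ is the Casimir of $R$, and $d=3$ or $6$ is the dimension of the $tt$ colour state.

Every pair shares a quark with four others and is disjoint from one. We therefore define $\mathcal F=F_1+4F_{1/2}+F_0$. The tree-level potentials contribute the following terms to $S_\kappa$:

$$
\begin{gathered}
s_g=\frac{\alpha_sA}\beta f(0),\qquad s_H=\frac{6\alpha_H}\beta f(w),\\
s_{gg}=\frac{\alpha_s^2}{\beta^2}\big[A^2F_{1/2}+B(F_1-F_{1/2})-D(F_{1/2}-F_0)\big](0,0),\\
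s_{gH}=\frac{2\alpha_s\alpha_HA}{\beta^2}\mathcal F(0,w),\qquad s_{HH}=\frac{6\alpha_H^2}{\beta^2}\mathcal F(w,w).
\end{gathered}\tag{2.7}
$$

For the logarithm in eq. (2.2), take the first-order average of $r^{-1+\eta}$. After inversion it is proportional to

$$
\Big(\frac4E\Big)^{\eta/2}\frac{\Gamma(1+\eta/2)\,\Gamma(\frac{1+\eta}2)^2}{\Gamma(1+\eta)\,\Gamma(4-\eta/2)}.
$$

Its logarithmic derivative at $\eta=0$ shows that $s_g$ is multiplied by $1+\delta_g$, where

$$
\delta_g=\frac{\alpha_s}{4\pi}\Big[a_1+b_0\Big(\ln\frac{\mu_r^2}{4mE}+\frac{11}6\Big)\Big].\tag{2.8}
$$

### 2.3 The NNLO formula

Expanding eq. (2.3) at NLO gives

$$
E^{7/2}Z_\kappa^{(1)}=\Sigma^\kappa_{\rm NLO}-(s_g+s_H)\Sigma^\kappa_{\rm LO}+\mathcal O(\beta).
$$

The two-loop coefficient $Z^{(2)}_\kappa$ is not power enhanced. Substituting $Z^{(1)}_\kappa$ at NNLO and sorting by couplings gives our main result. For $i=1,\dots,7$, up to terms of $\mathcal O(\beta^0)$ times logarithms,

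$$
\boxed{\begin{aligned}
\Sigma_{{\rm NNLO}_i}=\sum_\kappa\Big\{\,&s_g\Sigma^\kappa_{{\rm NLO}_i}+s_H\Sigma^\kappa_{{\rm NLO}_{i-1}}+\big(s_{gg}-s_g^2+\delta_gs_g\big)\Sigma^\kappa_{{\rm LO}_i}\\
&+\Big(s_{gH}-2s_gs_H-\frac{4\alpha_s}\pi s_H\Big)\Sigma^\kappa_{{\rm LO}_{i-1}}\\
&+\Big(s_{HH}-s_H^2+\frac{13\alpha_H}{4\pi}s_H\Big)\Sigma^\kappa_{{\rm LO}_{i-2}}\Big\}.
\end{aligned}}\tag{2.9}
$$

Orders with an index out of range are zero. The formula holds for every initial state. Since $s_H$ is colour independent, the only NLO input beyond that of ref. [1] is the same calculation weighted by $C_R$.

With $K_\kappa=\Sigma^\kappa_{\rm NLO}/\Sigma^\kappa_{\rm LO}$, the quantity $(K_\kappa-s_g-s_H)^2$ is $\mathcal O(\beta^0)$. At the same accuracy we can thus write

$$
\Sigma_{\rm NNLO}=\sum_\kappa\Sigma^\kappa_{\rm LO}\Big(\tfrac12K_\kappa^2+\Delta_{gg}+\Delta_{gH}+\Delta_{HH}\Big),\tag{2.10}
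$$

$$
\Delta_{gg}=s_{gg}-\tfrac12s_g^2+\delta_gs_g,\quad
\Delta_{gH}=s_{gH}-s_gs_H-\frac{4\alpha_s}\pi s_H,\quad
\Delta_{HH}=s_{HH}-\tfrac12s_H^2+\frac{13\alpha_H}{4\pi}s_H .
$$

The cross term in $\frac12K_\kappa^2$ is the multiplicative combination of QCD and EW corrections, applied in one colour channel. The power-enhanced error of that combination is $\Delta_{gH}$.

## 3 Results

### 3.1 Input parameters

We take the inputs of ref. [1]: $m_t=173.34$ GeV, $m_H=125$ GeV, $m_W=80.385$ GeV, $m_Z=91.1876$ GeV and $G_\mu=1.16639\cdot10^{-5}\,{\rm GeV}^{-2}$. We set $\alpha_s(m_t)=0.108$. Then $\alpha_H=0.03944$, $\lambda=0.05469$ and $m_H^2/m=90$ GeV.

### 3.2 Results for the exchange functions

#### General energy

The identity $\int_0^1ds\,(a+\tau)^{-3/2}=4/[\sqrt\tau(1+4\tau)]$ reduces eq. (2.5) to

$$
f(w)=\frac{35}{16}\int_0^1du\,\frac{w(1-u^2)^3}{w^2+u^2}=\frac{35}{16}\Big[(1+w^2)^3\operatorname{arccot}w-w^5-\frac83w^3-\frac{11}5w\Big].\tag{3.1}
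$$

In particular $f(0)=35\pi/32$, and $s_H\to12\lambda$ as $E\to0$.

For $c=0$ the same identity applies to both time integrals. Using polar coordinates in $(\sqrt\tau,\sqrt{\tau'})$ for equal masses, we find

$$
F_0(0,w)=\frac{7\pi}4\Big[(1+w^2)^{5/2}-w^5-\frac52w^3-\frac{15}8w\Big],\tag{3.2}
$$

$$
\begin{aligned}
F_0(w,w)&=7w\int_w^{\sqrt{1+w^2}}dq\,\frac{(1+w^2-q^2)^{5/2}}{w^2+q^2}\\
&=7(1+2w^2)^{5/2}\operatorname{arccot}\sqrt{1+2w^2}-\frac{7w}8(15+50w^2+43w^4)\operatorname{arccot}w+\frac{7w^2}8(9+11w^2).
\end{aligned}\tag{3.3}
$$

For two gluons, let $\rho=[s(1-s')/(s'(1-s))]^{1/2}$. The $\tau$ and $\tau'$ integrals give $4\arcsin(c\rho)/(c\rho\sqrt{aa'})$. Integrating over times at fixed $\rho$ leaves

$$
F_c(0,0)=\frac{14}\pi\int_0^1d\rho\,\frac{-\ln\rho}{1-\rho^2}\,\frac{\arcsin c\rho}{c\rho}.\tag{3.4}
$$

For $c=0,\frac12,1$ this equals $7\pi/4$, $5.5440$ and $7\pi^2/12$.

The remaining pieces $F_c-F_0$ can be bounded at all energies. The integrand of eq. (2.6) is a power series in $c^2$. Its coefficients are non-negative and decrease with $w$ and $w'$. Hence

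$$
0\le F_{1/2}-F_0\le\tfrac14(F_1-F_0),\qquad 0\le\mathcal F-6F_0\le(\mathcal F-6F_0)(0,0)<0.445 .\tag{3.5}
$$

A second bound follows from the two-body S-wave Green function. Its first- and second-order contributions to $\mathcal K/\mathcal K_0$ are

$$
2\int_0^\infty dr\,e^{-Mr-r^2/t},\qquad\int_0^\infty\frac{dr\,dr'}{rr'}\,e^{-Mr-M'r'}\int_{\max(r,r')^2}^{(r+r')^2}d\xi\,e^{-\xi/t}.
$$

The factor $e^{-R^2/t}$ is the transform of $\sin(2kR)/(2kR)$ for a pair of momentum $k=u\sqrt E$. Four-body phase space distributes $u$ with density $\frac{105}8u^2(1-u^2)^2$. Put $x=r/(r+r')$, let $x_>$ and $x_<$ be the larger and smaller of $x$ and $1-x$, and integrate over $r+r'$:

$$
\begin{gathered}
F_1=\int_0^1\frac{dx}{x_<x_>}\int_{x_>^2}^1d\xi\,\Lambda(\xi),\qquad F_0=2\int_0^1dx\,\Lambda(x_<^2+x_>^2),\\
\Lambda(\xi)=\frac{105}{32}\int_0^1\frac{u^2(1-u^2)^2\,du}{[xw+(1-x)w']^2+u^2\xi}.
\end{gathered}\tag{3.6}
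$$

For $w=w'$, the function $\Lambda$ decreases and is at most $1/(4w^2)$. Split the $\xi$ range at $x_<^2+x_>^2$. The upper part has length $2x_<x_>$ and contributes at most $F_0$. The lower part has length $x_<^2$. Therefore

$$
4w^2(F_1-F_0)\le\int_0^1dx\,\frac{x_<}{x_>}=2\ln2-1 .
$$

Together with eq. (3.5), this proves that at every energy

$$
0\le s_{HH}-\frac{36\alpha_H^2}{\beta^2}F_0(w,w)\le12(2\ln2-1)\lambda^2<0.014 .\tag{3.7}
$$

Similarly, eq. (3.2) determines $s_{gH}$ to within $0.66\,|A|\,{\rm GeV}/E$.

#### The region $E\ll m_H^2/m$

For two Higgs exchanges and $w\to\infty$, the difference $F_c-F_0$ comes from both exchanges lying near the same end of the path. There the motion is free. Adding the two ends to $4w^2F_0\to2$ gives $4w^2F_c\to2+2(I_c-I_0)$, where

$$
\begin{aligned}
I_c&=\int\frac{d^3p\,d^3q}{(2\pi)^6}\frac{(4\pi)^2}{(p^2+1)(q^2+1)\,q^2\,(p^2+q^2+2c\,\mathbf p\cdot\mathbf q)}\\
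&=\frac1{\pi^2c}\int_0^\infty d\eta\;\eta\coth\eta\,\ln\frac{\cosh\eta+c}{\cosh\eta-c}.
\end{aligned}
$$

The second line follows by integrating over angles and then over $q$ at fixed $p/q=e^\eta$.

Set $c=\sin\phi$ and differentiate. Using $\int_0^\infty\eta\,d\eta/\sinh\eta=\pi^2/4$, and the fact that the logarithm alone integrates to $\pi\phi$, we get

$$
\frac{d(cI_c)}{d\phi}=\frac{\pi/2-\phi\sin\phi}{\pi\cos\phi}.
$$

Thus $I_0=\frac12$, $I_1=\ln2$ and $I_{1/2}=\frac23\ln3-\frac1\pi{\rm Cl}_2(\frac{2\pi}3)$, with ${\rm Cl}_2$ the Clausen function. It follows that

$$
s_{HH}\to\Big[42+12\ln2+32\ln3-\frac{48}\pi{\rm Cl}_2\Big(\frac{2\pi}3\Big)\Big]\lambda^2=75.135\,\lambda^2 .\tag{3.8}
$$

For the mixed term, let $\ell=\ln(m_H^2/mE)$ and let $H_x$ be the harmonic number. Take $c=1$ first and use eq. (3.6) with $w'=0$. The integrand of $F_1-F_0$ is $x_</(4x_>x^2w^2)$ for $x\gg1/w$, and $x\Lambda(1)+2x\Lambda'(1)$ for $x\ll1$. Matching the two ranges gives

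$$
8w^2(F_1-F_0)\to\Big\langle\ln\frac{w^2}{u^2}-1\Big\rangle_u=\ell+H_{7/2}-3 .\tag{3.9}
$$

For $c=\frac12$, integrate eq. (2.6) over the gluon's $\tau$ and expand in $c^2$. With $g_n=4^{-n}\binom{2n}n$,

$$
2(F_c-F_0)=\frac7{4\pi}\sum_{n\ge1}g_nc^{2n}\int_0^\infty d\tau\,(1-4w^2\tau)_+^{5/2}\int_0^1\!\!\int_0^1\frac{ds\,ds'\,\rho^{2n}a'^n}{\sqrt a\,(a'+\tau)^{n+3/2}},
$$

where $\rho\le1$ is extended symmetrically to $s>s'$. For $\tau\to0$, cut the $s'$ range at a distance $\varepsilon$ from each end. The middle part gives

$$
\int_0^1d\rho\,\rho^{2n}\big[4(1+\rho^{-2})\ln(1/\varepsilon)+8(\rho^{-2}-1)\ln\rho\big].
$$

The two ends replace $\ln(1/\varepsilon)$ by $\ln(1/\tau)-H_{n+1/2}$. Hence

$$
8w^2(F_c-F_0)\to\frac8\pi\sum_{n\ge1}\frac{n\,g_nc^{2n}}{4n^2-1}\Big[\ell+H_{7/2}-H_{n+1/2}-\frac4{4n^2-1}\Big].
$$

At $c=\frac12$ this is $(\frac23-\frac{\sqrt3}\pi)(\ell+H_{7/2})-0.2955$. Altogether,

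$$
s_{gH}-s_gs_H\to\alpha_s\alpha_HA\,\frac{m^2}{m_H^2}\Big[\Big(\frac{11}3-\frac{4\sqrt3}\pi\Big)\ell-1.309\Big].\tag{3.10}
$$

Three-body exchange raises the coefficient of the logarithm from 1 to 1.461. The remainders in eq. (2.10) become

$$
\Delta_{gH}\to0.012\,A\,(\ell-0.90)-0.090,\qquad\Delta_{HH}\to0.036 .\tag{3.11}
$$

#### A two-loop test

Applied to one colour-singlet pair, our method predicts the power-enhanced part of the $\mathcal O(\alpha_s\alpha_H)$ matching coefficient $c_v$ of the vector current. This coefficient is known for $m_H\sim m$ [7, 8].

Let $z=m^2/m_H^2$, and work in units of $C_F\alpha_s\alpha_H$. Before the average over $u$, eq. (3.9) contributes $z[\ln(m_H^2/4k^2)-1]$ to the cross section. The contact insertion of ref. [8] accounts for $z[\ln(\mu_r^2/4k^2)+1]$, and half the difference belongs to $c_v$. The next power is $\lambda$ times the sum of the hard correction $-2C_F\alpha_s/\pi$ and the QCD part of eq. (2.1). We obtain

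$$
\frac{\delta c_v}{C_F\alpha_s\alpha_H}=\frac z2\ln\frac{m^2}{\mu_r^2}-\frac z2\ln z-z-\frac5\pi\sqrt z .\tag{3.12}
$$

The scale logarithm agrees with eq. (A.3) of ref. [8]. At $\mu_r=m$, eq. (3.12) gives $-2.59$ for $z=1$ and $-4.76$ for the physical $z=1.92$. The published values are $-2.33$ and $-4.47$. The difference is small and nearly constant, as expected for an unenhanced remainder.

This test covers the mixed order only. Power corrections can be larger elsewhere: at one loop the leading term of $\delta c_v$ is $\lambda=0.055$, against an exact value of $0.031$ [8]. Equations (2.9) and (2.10) should therefore be used with the unexpanded NLO input.

#### Higgs exchange to all orders

Keep only the tree-level Higgs potential. Let $\mathcal S_n(t;\lambda)$ denote $\mathcal K/\mathcal K_0$ for $n$ particles. Then, for every $t$,

$$
\mathcal S_2(t;\lambda)^6\le\mathcal S_4(t;\lambda)\le\mathcal S_2(t;2\lambda)^3 .\tag{3.13}
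$$

For the lower bound, group the exchanges in eq. (2.4) by pair. The matrix $N$ is positive definite, so by Fischer's inequality its determinant is at most the product of the determinants of these diagonal blocks. Keeping only those blocks describes six independent pairs. All terms are positive, so the bound survives summation.

For the upper bound, use the geometric Brascamp–Lieb inequality [16]. If orthogonal projections satisfy $\sum_P\frac12\Pi_P=1$ and $X$ is a standard Gaussian vector, it states that

$$
\mathbb E\prod_Ph_P(\Pi_PX)^{1/2}\le\prod_P(\mathbb E\,h_P)^{1/2}\qquad(h_P\ge0).
$$

The projections on the six pair separations satisfy this condition, because $\sum_{i<j}(\mathbf x_i-\mathbf x_j)^2=4\sum_i\mathbf x_i^2$ in the centre-of-mass frame. Take $h_P$ to be the Feynman–Kac weight of pair $P$ with doubled coupling. This proves the bound for discretised paths and a truncated potential. Dominated and then monotone convergence remove the two regulators.

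As $t\to\infty$, which selects $E\to0$, $\mathcal S_2$ tends to $\Psi^2$, where $\Psi=\sum_n\Psi_n\lambda^n$ is the zero-energy wave function at the origin. We have $\Psi_0=\Psi_1=1$ and $\Psi_2=I_1=\ln2$. Integrating over the last exchange gives a factor $(1-e^{-m_Hr})/(m_Hr)\le1$, so $0\le\Psi_{n+1}\le\Psi_n$. In this limit, therefore,

$$
1.939<(1+\lambda+\lambda^2\ln2)^{12}\le\mathcal S_4\le\Big(1+2\lambda+\frac{4\lambda^2\ln2}{1-2\lambda}\Big)^6<1.961 .\tag{3.14}
$$

Truncation at first and second order gives 1.66 and 1.88.

### 3.3 Results for $gg\to t\bar tt\bar t$ production

The $1/\beta^2$ terms need only the Born weights at threshold. Set $m=1$. The gluons have momenta $2(1,0,0,\pm1)$, colour matrices $T_{1,2}$ and helicities $h_1=+$, $h_2=\pm$. Define

$$
T_\pm=\tfrac12(T_1T_2\pm T_2T_1),\qquad\sigma_\pm=\frac{\sigma_x\pm i\sigma_y}{\sqrt2},\qquad\epsilon_1=\sigma_+,\qquad\epsilon_2=\sigma_{-h_2},
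$$

and write $\langle X\rangle=\psi^\dagger X\chi$ for a bilinear of Pauli fields.

We solve the Dirac equation in the field of the two gluons, including their three-gluon vertex. With powers of $g_s$ removed, the spinors $v=(0,\chi)$ and $\bar u=(\psi^\dagger,0)$ receive the corrections

$$
\begin{aligned}
\delta_iv&=-\tfrac12T_i\epsilon_i(\chi,h_i\chi),&\delta_i\bar u&=-\tfrac12\psi^\dagger T_i\epsilon_i(h_i,1),\\
\delta_{12}v&=-\tfrac14(U\chi,L\chi),&\delta_{12}\bar u&=-\tfrac14\psi^\dagger(L,U).
\end{aligned}
$$

For equal helicities $U=2T_++T_-\sigma_z$ and $L=T_++T_-\sigma_z$. For opposite helicities both vanish.

These spinors define currents $J^{(0)}$, $J^{(i)}$ and $J^{(12)}$. In Feynman gauge a colourless boson of mass $M$ contributes

$$
\pm\Big[\frac{J^{(1)}\cdot J^{(2)}}{M^2+4}+\frac{J^{(0)}\cdot J^{(12)}}{M^2-4}\Big],
$$

with the upper sign for spin 0 and the lower for spin 1. An exchanged gluon also propagates in the background, with kinetic operator $D^2a^\nu+2ig_s[F^{\mu\nu},a_\mu]$. With $C_i=[T_i,T^c]$ and $S_i=\{T_i,T^c\}$, gluon exchange gives $g_s^2$ times

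$$
\begin{aligned}
16\mathcal M_{++}={}&\langle C_1\sigma_-\rangle\langle C_2\sigma_+\rangle-\langle C_1\sigma_+\rangle\langle C_2\sigma_-\rangle+\langle S_1\rangle\langle S_2\rangle+\langle S_1\rangle\langle C_2\sigma_z\rangle-\langle C_1\sigma_z\rangle\langle S_2\rangle\\
&+\langle\{T^c\sigma_j,L\}\rangle\langle T^c\sigma_j\rangle+4\langle[T^c,T_-]\sigma_+\rangle\langle T^c\sigma_-\rangle,\\
8\mathcal M_{+-}={}&-\langle C_1\sigma_+\rangle\langle C_2\sigma_+\rangle+2\langle T^c\sigma_+\rangle\langle(T_1T^cT_2+T_2T^cT_1)\sigma_+\rangle .
\end{aligned}
$$

For the EW exchanges, let $g_A=ym_Z/2$, $g_V=g_A(1-\frac83\sin^2\theta_W)$ and

$$
v_\pm=\frac{e^2}9+\frac{g_V^2}{4\pm m_Z^2},\quad r_\pm=\frac{g_Vg_A}{4\pm m_Z^2},\quad a_Z=\frac{g_A^2}{4+m_Z^2},
$$

$$
e_\pm=\frac{y^2}{4+m_H^2}\pm\frac{y^2+2g_A^2}{4+m_Z^2},\quad b_\pm=\frac{y^2}8\pm\frac{v_-}2 .
$$

Fermi statistics leaves a spin-1 $\bar3$ or a spin-0 $6$ for the $tt$ pair. On each block of $tt$ and $\bar t\bar t$ states, the colour Fierz identity brings the full amplitude to the form $x_1\,T_1\otimes T_2+x_2\,T_+\otimes1+x_3\,T_-\otimes1$, with these coefficients:

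| Helicities and block | $x_1$ | $x_2$ | $x_3$ |
|---|---|---|---|
| $++$, $\bar33$, $S_z^{tt}=\pm1$ | $-\frac5{48}g_s^2+v_+-a_Z$ | $-\frac7{48}g_s^2+b_+$ | $\pm(\frac1{24}g_s^2+b_+)$ |
| $++$, $\bar33$, $S_z^{tt}=0$ | $-\frac5{48}g_s^2+v_++a_Z+e_-$ | $-\frac7{48}g_s^2+b_+$ | 0 |
| $++$, $6\bar6$ | $\frac1{48}g_s^2+v_++a_Z-e_-$ | $-\frac1{16}g_s^2+b_--v_-$ | 0 |
| $++$, $\bar3\bar6$ (upper), $63$ (lower) | $\mp(\frac18g_s^2+e_-)+2r_+$ | 0 | $\frac1{48}g_s^2+b_-\mp r_-$ |
| $+-$, $\bar33$ | $-\frac14g_s^2+2e_+$ | $-\frac5{12}g_s^2+4v_-$ | $4r_-$ |

Reversing both helicities gives the same channel weights. Summing over colours yields table 1.

| $\kappa$ | $A$ | $B$ | $D$ | Weight of one block | LO$_1$ | LO$_2$ | LO$_3$ |
|---|---|---|---|---|---|---|---|
| $(\bar33)_1$ | 8/3 | 10/3 | 10/3 | $(x_1-2x_2)^2/6$ | 38.3 | 19.0 | 9.5 |
| $(\bar33)_8$ | 7/6 | 19/12 | 5/6 | $5(2x_1-x_2)^2/12+3x_3^2/4$ | 5.4 | −17.2 | 101.8 |
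| $(6\bar6)_1$ | 8/3 | 5 | 5 | $(x_1+4x_2)^2/12$ | 2.3 | −3.2 | 1.1 |
| $(6\bar6)_8$ | 7/6 | 13/4 | −1/2 | $(2x_1+5x_2)^2/12$ | 3.2 | −5.2 | 2.2 |
| $(6\bar6)_{27}$ | −4/3 | 1/3 | 1/3 | $27x_1^2/4$ | 1.5 | 4.5 | 3.4 |
| $(63)_8$ + c.c. | 7/6 | 29/12 | −5/6 | $(3x_3\pm2x_1)^2/4$ | 9.1 | −15.1 | 6.3 |
| $(63)_{10}$ + c.c. | −1/3 | 2/3 | −1/3 | $5x_1^2/2$ | 40.3 | −10.6 | 0.8 |

*Table 1. Colour factors, and $gg$ Born weights at threshold in percent of the total* LO$_1$.

As a check, the QCD colour-singlet weights for spin-0 $\bar33$, spin-0 $6\bar6$ and spin-2 $\bar33$ are in the ratio $486:121:1568$. This reproduces the two-gluon decay coefficients of fully heavy tetraquarks [17], once the spin-2 coefficient is summed over its five polarisations.

Combining table 1 with eq. (2.7) gives table 2. We choose $w^2=\frac12$, which corresponds to $E=45$ GeV.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
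| LO$_i$ | 100 | −28 | 125 | | |
| NLO$_i$, $1/\beta$ term | 82 | 53 | 95 | 70 | |
| NNLO$_i$, $1/\beta^2$ term | 81 | 62–63 | 73–75 | 56–59 | 19–21 |

*Table 2. Leading threshold terms for $gg\to t\bar tt\bar t$, in percent of* LO$_1$. *The ranges come from eqs. (3.5) and (3.7) and do not include higher powers of $\beta$.*

All five leading NNLO terms are positive, so they do not cancel. Coupling counting would put NNLO$_5$ at $\alpha^4/\alpha_s^2\sim10^{-6}$ of LO$_1$, whereas its leading term is about 0.2.

Since $\beta\simeq0.5$ here, table 2 indicates sizes and is not a precision prediction. The $1/\beta$ terms of eq. (2.9) can shift it substantially, and evaluating them needs NLO input that we have not computed. The remainders in eq. (2.10) need no such input. At this energy they are

$$
\Delta_{gH}=-0.077\pm0.008\,|A|,\qquad\Delta_{HH}=0.029\pm0.007 ,
$$

with the ranges again taken from eqs. (3.5) and (3.7).

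## 4 Conclusions

We have extended the complete-NLO description of $t\bar tt\bar t$ production by one order in the threshold region. Equation (2.9) gives the $1/\beta^2$ and $1/\beta$ terms of all seven NNLO orders, for any ratio $m_H/(m_t\beta)$. The failure of coupling counting found in ref. [1] persists in these terms and reaches $\mathcal O(\alpha_s^2\alpha^4)$.

Near threshold, the multiplicative combination of QCD and EW corrections becomes controlled once it is applied per colour channel. Its power-enhanced error is $\Delta_{gH}$, about $-8\%$ of the Born term at $E=45$ GeV. This error comes mostly from the QCD correction to the static $t\bar tH$ coupling. The leading Higgs-exchange series at $E\to0$ is fixed to about 1% by the all-order bounds (3.14).

The unenhanced two-loop terms, finite-width effects and the region $E\gtrsim m_t$, which dominates the total rate, remain open. Within its range of validity, the result supplies the higher-order EW information that current predictions [5] lack.
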